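# Local equations for interacting diffusions on Galton–Watson trees: measurable drifts and sharp degree conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacker, Ramanan and Wu characterized the root neighbourhood of interacting diffusions on a unimodular Galton–Watson tree as the unique solution of a local equation. They assume continuous coefficients, degrees of finite variance, and uniqueness in law of the infinite system. We remove continuity and show that either of the other two assumptions suffices by itself. Without assuming uniqueness of the infinite system, finite variance cannot be replaced by any lower moment. For bounded drifts we give a necessary and sufficient condition on the degree law for the local equation always to be well posed. For power laws, the critical exponent is $5/2$.

## 1. Setting and results

### 1.1 The equations

Let $\mathcal C=C(\mathbb R_+;\mathbb R^d)$. Write $x[t]$ for a path up to time $t$, and $\|x\|_t=\sup_{s\le t}|x(s)|$. The drift $b(t,x,z)$ depends on a path $x$ and, symmetrically, on a finite tuple of paths $z=(z_1,\dots,z_k)$, $k\ge0$. All coefficients are non-anticipative. We assume throughout:

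- **(H1)** $b$ is Borel, and $|b(t,x,z)|\le C_T\big(1+\|x\|_t+\frac1k\sum_i\|z_i\|_t\big)$ for $t\le T$. An empty average is zero.
- **(H2)** $\sigma(t,x)$ is Borel, and $\sigma,\sigma^{-1}$ are bounded. The equation $dX=\sigma(t,X)dW$, $X(0)\sim\lambda_0$, has a unique solution law $\mu$.
- **(H3)** $\lambda_0$ has a finite first moment, and the degree $D\sim\rho$ satisfies $0<\mathbb ED<\infty$.

Let $K$ have law $\hat\rho(k)=(k+1)\rho(k+1)/\mathbb ED$. In the tree $\mathrm{UGW}(\rho)$, the root $o$ has offspring law $\rho$ and all other vertices have offspring law $\hat\rho$. We write $|v|$ for the depth of $v$ and $N(v)$ for its set of neighbours.

Put $\beta=\sigma^{-1}b$. On a locally finite graph, consider weak solutions of
$$dX_v=\sigma(t,X_v)\big(\beta(t,X_v,X_{N(v)})\,dt+dW_v\big),\qquad X_v(0)=\xi_v\ \text{ i.i.d. with law }\lambda_0. \tag{1}$$
A random graph is known at time zero and is independent of $\xi$.

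Let $Q$ be the transition operator of simple random walk on the graph, with $Q(v,v)=1$ at isolated vertices. Call $X$ **tempered** if, for every $v$ and $T$, the sequence $(Q^n\|X\|_T)(v)$ almost surely grows at most exponentially.

By Borel–Cantelli, this holds whenever $\sup_v\mathbb E[\|X_v\|_T\mid\text{graph}]<\infty$. It therefore holds for all solutions when $b$ is bounded, and for the solutions considered in [LRW] (see Lemma 4.1 there). Some growth restriction is needed even for linear drifts. Indeed, on $\mathbb Z$ the system $2u_v'=u_{v-1}+u_{v+1}$ has a nonzero solution with zero initial data, generated by $u_0=0$ and $u_1=e^{-1/t}$.

The **local equation** is
$$\begin{aligned}
dY_o&=\sigma(t,Y_o)\big(\beta(t,Y_o,Y_1,\dots,Y_D)\,dt+dW_o\big),\\
dY_i&=\sigma(t,Y_i)\big(\gamma_t(Y_i,Y_o)\,dt+dW_i\big),\qquad 1\le i\le D,\\
\gamma_t(Y_o,Y_1)&=\hat{\mathbb E}\big[\beta(t,Y_o,Y_1,\dots,Y_D)\,\big|\,Y_o[t],Y_1[t]\big]\quad\text{for a.e. }t.
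\end{aligned}\tag{2}$$
Here $D\sim\rho$ is known at time zero and is independent of the initial values, which are i.i.d. with law $\lambda_0$. The measure $\hat{\mathbb P}$ is $(D/\mathbb ED)\,\mathbb P$. For every $T$ we require:

- $\hat{\mathbb E}\int_0^T|\beta|\,dt<\infty$;
- $\int_0^T(|\gamma_t(x,y)|^2+|\gamma_t(y,x)|^2)\,dt<\infty$ almost surely, both under $\mu^2$ and for $(x,y)=(Y_o,Y_i)$, $i\le D$.

This is [LRW, Definition 3.9], with their $\gamma$ multiplied by $\sigma^{-1}$ and their constant placeholder particles omitted. The first requirement is implicit there, where it is needed to apply the projection theorem.

Their weight is $D/(1+\hat C_1)$, with an auxiliary independent variable $\hat C_1$. By Girsanov's theorem, the law of $Y$ given $(D,\hat C_1)$ does not depend on $\hat C_1$. The extra factor therefore cancels.

### 1.2 Previous results

Theorem 3.12 of [LRW] states that (2) is unique in law and describes the root neighbourhood of (1) on $\mathrm{UGW}(\rho)$. Besides (H1)–(H3), it assumes:

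1. $b$ and $\sigma$ are continuous, and $\lambda_0$ has a finite second moment;
2. $\mathbb ED^2<\infty$;
3. (1) has a unique solution law on every locally finite tree.

Assumption 3, called (A.4) in [LRW], is verified there for Lipschitz coefficients. A second uniqueness proof [LRW, §4.3.2] avoids the infinite system, but needs bounded $b$ and all exponential moments of $D$.

To my knowledge these remain the best general results for (2). For example, [HR] relies on them. Limits of finite-graph systems are known for Lipschitz coefficients [LRW2, ORS]. For jump processes, [GR] proves well-posedness of the infinite system when $\mathbb ED^2<\infty$, and constructs a graph on which it fails.

### 1.3 New results

**Theorem 1.** The local equation has a solution. Every solution has the law of the root neighbourhood of a tempered solution of (1) on $\mathrm{UGW}(\rho)$. Hence the conclusion of [LRW, Theorem 3.12] holds whenever tempered solutions of (1) are unique in law on almost every realization of the tree.

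Thus assumptions 1 and 2 can be dropped. Alternatively, assumptions 1 and 3 can be dropped.

**Theorem 2.**

(a) On every tree of at most exponential growth, tempered solutions of (1) are unique in law. If $\mathbb ED^2<\infty$, then (2) has a unique solution law, which describes the root neighbourhood of the unique tempered solution on $\mathrm{UGW}(\rho)$.

(b) Let $\mathbb ED^2<\infty$, and let random graphs $G_n$ on $n$ vertices converge locally in probability to $\mathrm{UGW}(\rho)$. The law on $[0,T]$ of a uniformly chosen particle converges in total variation to that of $Y_o[T]$. For every bounded Borel $f$,
$$\frac1n\sum_{v\in G_n}f(X_v[T])\longrightarrow\mathbb Ef(Y_o[T])\quad\text{in probability.}$$

(c) Let $\rho(k)\asymp k^{-\tau}$ with $2<\tau<3$. For $d=1$ and $\sigma=1$, there are a continuous $b$ satisfying (H1) and a law $\lambda_0$ with an exponential moment for which (2) is not unique in law.

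For bounded drifts the threshold is different, and we determine it exactly. Define
$$\varphi(h)=\mathbb E\min\{1,\sqrt{Kh}\}.$$

**Theorem 3.** Consider the condition
$$\int_0^1\frac{dh}{\varphi(h)^2}=\infty. \tag{3}$$

(a) If (3) holds and $b$ is bounded, then (2) has a unique solution law. On each $[0,T]$, it is the total variation limit of the root neighbourhoods of (1) on the depth-$n$ truncations of $\mathrm{UGW}(\rho)$.

(b) If (3) fails, there is a bounded continuous $b$ for which (2) is not unique in law, with $d=1$, $\sigma=1$ and $\lambda_0$ uniform on $\{0,1,2\}$.

Since $\varphi(h)\le\sqrt h\,\mathbb E\sqrt K$, condition (3) holds when $\mathbb ED^{3/2}<\infty$. If $\rho(k)\asymp k^{-\tau}$ with $2<\tau\le5/2$, then $\varphi(h)\ge c\sqrt h\log(1/h)$, and (3) fails. So for power laws, **uniqueness holds for all bounded drifts if and only if $\tau>5/2$**.

Both counterexamples satisfy (A.1)–(A.3) of [LRW]. Their drifts are path dependent, as those assumptions allow. I do not settle the case $\tau=3$ for unbounded drifts, or uniqueness of the infinite system under (3) alone.

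**Sources of ideas.** Equation (6) below is an averaged dynamic cavity equation. See [NB, KM] for discrete time and [MP] for a formal derivation for diffusions. The construction in Proposition 6 is from [LRW, §4.2]. Section 6 adapts to Hellinger distance the connection between entropy hierarchies and first-passage percolation found in [LYZ]. The exponent $5/2$ appears in the mean-field analysis of majority dynamics in [ZL].

## 2. Preliminaries

### 2.1 Densities

Let $\mu_a=\mu(\cdot\mid x(0)=a)$. For $\lambda_0$-almost every $a$, this is the only law of a driftless solution started at $a$. Otherwise a measurable selection of other solutions, integrated against $\lambda_0$, would contradict (H2).

By the martingale representation theorem [JS, III.4.29], every bounded functional is, under $\mu_a$, its mean plus a stochastic integral. For finitely many driftless particles with independent Brownian motions, these integrals are orthogonal. Products of the corresponding martingales are therefore martingales, so the particles have conditional law $\bigotimes_v\mu_{\xi_v}$ given $\mathcal F_0$. Thus finite driftless systems are also unique in law and have the representation property.

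For a finite set $A$, let $m$ denote $\mu^A$ or $\bigotimes_{v\in A}\mu_{a_v}$. Write
$$\mathcal E_t(\theta;x)=\exp\Big(\int_0^t\theta_s\cdot\sigma(s,x)^{-1}dx(s)-\frac12\int_0^t|\theta_s|^2ds\Big).$$
Suppose that $dX_v=\sigma(t,X_v)(\alpha_v\,dt+dW_v)$ for $v\in A$, with the same initial law as $m$. We use the following standard facts.

**(G) Girsanov.** Suppose $\alpha_v=\theta_v(t,X)$, with $\int_0^T|\theta|^2dt<\infty$ almost surely under both $m$ and the law of $X$. Then $X[T]$ has density $\prod_v\mathcal E_T(\theta_v;x_v)$. This is [LRW, Lemma B.1], which requires no continuity. Conversely, if these exponentials have mean one, they define the law of a solution.

**(P) Projection.** Suppose the law of $X$ is equivalent to $m$ on finite horizons. Then its density is $\prod_v\mathcal E(\theta_v;x_v)$ for an a.e. unique $\theta$. Moreover,
$$\theta_v(t,X)=\mathbb E[\alpha_v(t)\mid X[t]]$$
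whenever $\mathbb E\int_0^T|\alpha_v|dt<\infty$ for all $T$, or $\alpha_v$ is already adapted to $X$.

The form of the density follows from martingale representation. To identify $\theta_v$, compare the two resulting semimartingale decompositions of $X_v$ in the filtration of $X$.

**Hellinger distance.** For probability densities, put $\mathfrak h(p,q)=\int(\sqrt p-\sqrt q)^2\le2$. This quantity is subadditive over products, and $\int|p-q|\le2\sqrt{\mathfrak h(p,q)}$. If $p,q$ are exponential density processes with integrands $\theta,\theta'$, then
$$\mathfrak h(p_t,q_t)=\frac14\int_0^t\!\!\int\sqrt{p_sq_s}\,\sum_v|\theta_v-\theta_v'|^2\,dm\,ds. \tag{4}$$
To see this, apply Itô's formula to $\sqrt{pq}$ and remove the localization using $\sqrt{pq}\le(p+q)/2$.

### 2.2 Bounds that do not depend on the graph

Let $c_T$ be the growth constant of $\beta$, and put
$$B_v(t)=c_T\big(1+\|X_v\|_t+(Q\|X\|_t)(v)\big).$$
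A *controlled system* on $[0,T]$ is a tempered family $dX_v=\sigma(t,X_v)(\alpha_v\,dt+dW_v)$ on a locally finite graph. Its initial values are i.i.d. with law $\lambda_0$, and its drifts are adapted with $|\alpha_v(t)|\le B_v(t)$.

For $0<\delta<1$, define the Markov kernel $R_\delta=(1-\delta)\sum_{n\ge0}\delta^nQ^n$.

**Lemma 4.** The following hold with constants independent of the graph and of the controlled system.

(a) There is $C=C(T,\delta)$ such that $B_v(T)\le a_v+\zeta_v$, where
$$a_v=C\,R_\delta(1+|\xi|)(v),\qquad \mathbb E[e^{\zeta_v^2/C}\mid\mathcal F_0]\le2.$$
In particular, $\mathbb EB_v(T)$ is uniformly bounded.

(b) Let $|A|=k$. The law of $X_A[T]$ is equivalent to $\mu^k$. Given $\xi$, it is equivalent to $\bigotimes_{v\in A}\mu_{\xi_v}$. For each $\varepsilon>0$ there is $M=M(\varepsilon,k,T)$ such that, for all Borel sets $O$,
$$\mathbb P(X_A[T]\in O)\le M\mu^k(O)+\varepsilon,\qquad \mu^k(O)\le M\,\mathbb P(X_A[T]\in O)+\varepsilon. \tag{5}$$

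*Proof.* (a) Put $f_t=1+\|X\|_t$, $\eta_v=\|\int\sigma\,dW_v\|_T$ and $g=1+|\xi|+\eta$. Then
$$f_t\le g+c\int_0^t(I+Q)f_s\,ds.$$
Iterate this inequality. The remainder is at most $(cT)^n(I+Q)^nf_T/n!$, which tends to zero by temperedness. Hence
$$B(T)\le c_T(I+Q)e^{cT(I+Q)}g\le CR_\delta g,$$
because the Taylor coefficients of an entire function are $O(\delta^n)$. Given $\mathcal F_0$, the $\eta_v$ are uniformly sub-Gaussian. By Jensen's inequality, so are the averages $R_\delta\eta(v)$.

(b) By (a) and Novikov's criterion on short intervals,
$$Z=\exp\Big(-\sum_{v\in A}\int_0^T\alpha_v\cdot dW_v-\frac12\sum_{v\in A}\int_0^T|\alpha_v|^2dt\Big)$$
has conditional mean one given $\mathcal F_0$. Under $Z\mathbb P$ we again have a controlled system, in which $X_A$ is driftless. This gives the equivalences.

By (a), $\log Z$ is uniformly tight under both measures. Splitting according to whether $|\log Z|\le\log M$ gives (5). ∎

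In particular, (1) is solvable on finite graphs: truncate $\beta$ and use the uniform integrability supplied by (5).

## 3. The cavity equation

Given $\gamma$, define
$$L_t(x,y)=\mathcal E_t(\gamma(x,y);x),\qquad \Gamma_t(x,z)=\mathcal E_t(\beta(\cdot,x,z);x),\qquad \Pi_k(x,z)=\prod_{i=1}^kL(z_i,x).$$
We often omit the time index. We write $\Gamma(x,y,z)$ when the tuple of neighbours is $(y,z_1,\dots,z_k)$. The cavity equation is
$$L=\Psi L,\qquad (\Psi L)(x,y):=\sum_k\hat\rho(k)\int\Gamma(x,y,z)\,\Pi_k(x,z)\,\mu^k(dz). \tag{6}$$

**Proposition 5.** A function $\gamma$ belongs to a solution of (2) if and only if the following hold for all $T$:

- **(C1)** $\int_0^T|\gamma_t|^2dt<\infty$, $\mu^2$-almost surely.
- **(C2)** $S_k(x,z):=\Gamma_T(x,z)\Pi_{k,T}(x,z)$ has integral one whenever $\rho(k)>0$, and $\sum_kk\rho(k)\int S_k\int_0^T|\beta|\,dt\,d\mu^{k+1}<\infty$.
- **(C3)** Equation (6) holds $\mu^2$-almost everywhere.

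In that case $S_k$ is the density of $Y[T]$ given $D=k$. Under $\hat{\mathbb P}$, the pair $(Y_o,Y_1)$ has density $L(x,y)L(y,x)$.

*Proof.* By (G), conditions (C1) and (C2) are equivalent to solvability of the first two lines of (2) with the required integrability. The conditional densities are then $S_k$.

Under $\hat{\mathbb P}$ we have $D-1\sim\hat\rho$. So $(Y_o,Y_1)$ has the positive density $(\Psi L)(x,y)L(y,x)$. By (P), this density also equals $\mathcal E(\theta;x)L(y,x)$, where $\theta$ is the conditional expectation in the last line of (2). Therefore $\theta=\gamma$ a.e. if and only if $\Psi L=L$. ∎

**Proposition 6.** Every solution of (2) has the law of the root neighbourhood of a tempered solution of (1) on $\mathrm{UGW}(\rho)$.

*Proof.* Fix $T$ and start with $(D,Y[T])$. Generate further generations recursively. Given the path $x$ of a non-root vertex and the path $y$ of its parent, independently draw its number $k$ of children and their paths from
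$$\hat\rho(k)\,\frac{\Gamma(x,y,z)\Pi_k(x,z)}{L(x,y)}\,\mu^k(dz). \tag{7}$$
This is a probability kernel by (6).

The factors $L$ telescope. Writing $v^-$ for the parent of $v$, the first $n$ generations $\mathfrak t$ and their paths have law
$$\mathbb P_{\rm UGW}(\mathfrak t)\prod_{|v|<n}\Gamma(x_v,x_{N(v)})\prod_{|v|=n}L(x_v,x_{v^-})\;\mu^{\mathfrak t}(dx).$$
For each $\mathfrak t$ the product is a stochastic exponential, so its integral is at most one. The total mass is one. Hence the integral equals one for every $\mathfrak t$ of positive probability.

It follows that the tree is $\mathrm{UGW}(\rho)$ and that the laws are consistent in $T$. By (G), given the first $n$ generations, the initial values are i.i.d. and (1) holds at depths less than $n$. The Brownian motions, defined from $X$ by (1), do not depend on $n$. A monotone class argument shows that they remain Brownian in the filtration generated by the whole tree and all the paths.

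It remains to prove temperedness. Let $w(v)$ be the product of $1/\deg u$ over the strict ancestors $u$ of $v$. A walk from $o$ to $v$ must cross the edges of the geodesic in order. A union bound over the crossing times gives $Q^n(o,v)\le2^nw(v)$.

Let $\pi$ be the law of $(Y_o,Y_1)[T]$ under $\hat{\mathbb P}$, which is symmetric by Proposition 5. For $g\ge0$ and $j\ge1$, put
$$\pi_j(g)=\mathbb E\sum_{|v|=j}w(v)\,g(X_v,X_{v^-}).$$
Exchangeability of the $Y_i$ gives $\pi_1\le(\mathbb ED)\pi$. Also $\pi_{j+1}(g)=\pi_j(\tilde g)$, where $\tilde g(x,y)$ is the integral of $\frac1{k+1}\sum_{i\le k}g(z_i,x)$ against (7).

Under $\hat{\mathbb P}$, the kernel (7) is the conditional law of $(D-1,Y_2,\dots,Y_D)$ given $(Y_o,Y_1)$. Hence
$$\pi(\tilde g)=\hat{\mathbb E}\Big[\frac1D\sum_{i=2}^Dg(Y_i,Y_o)\Big]\le\pi(g).$$
By induction, $\pi_j\le(\mathbb ED)\pi$ for all $j$. Therefore
$$\mathbb E\big[1_{\{D\ge1\}}(Q^n\|X\|_T)(o)\big]\le2^n(n+1)\,\mathbb ED\;\hat{\mathbb E}\|Y_o\|_T.$$
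The last expectation is finite by (C2), (H2) and (H3). Borel–Cantelli gives at most exponential growth at $o$, and hence at every vertex by connectedness. The case $D=0$ is trivial. ∎

## 4. Bounded drifts

In this section $\beta$ is bounded. Let $\gamma$ be any bounded non-anticipative function.

Each $\Gamma(x,y,z)\Pi_k(x,z)$ is then the density of a system in which $y$ is driftless. Apply (P) to the $\hat\rho$-mixture of these systems. We obtain $\Psi L=\mathcal E(\Psi\gamma;x)$, where $\Psi\gamma$ is defined by
$$(\Psi\gamma)\,\Psi L=\sum_k\hat\rho(k)\int\beta(t,x,y,z)\,\Gamma\,\Pi_k\,\mu^k(dz). \tag{8}$$
In particular, $|\Psi\gamma|\le\|\beta\|_\infty$.

The coordinates are independent under $\mu^2$, so we may freeze $y$ in stochastic integrals against $x$. For almost every $y$, the function $L_t(\cdot,y)$ is a probability density. Define
$$d_t(\gamma,\gamma')=\operatorname*{ess\,sup}_y\ \mathfrak h\big(L_t(\cdot,y),L_t'(\cdot,y)\big).$$

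**Lemma 7.** For bounded $\gamma,\gamma'$ and $t\le T$,
$$d_t(\Psi\gamma,\Psi\gamma')\le C\int_0^t\varphi\big(d_s(\gamma,\gamma')\big)^2ds,$$
where $C$ depends only on $T$ and $\|\beta\|_\infty$. If $\beta$ vanishes whenever there are more than $n$ neighbours, then $\varphi(h)^2$ may be replaced by $nh$.

*Proof.* Put $g=\Psi\gamma$, $g'=\Psi\gamma'$, $N=\Psi L$, $N'=\Psi L'$ and $d_s=d_s(\gamma,\gamma')$. By (6) and (8), at time $s$,
$$N(g-g')=\sum_k\hat\rho(k)\int(\beta-g')\,\Gamma\,(\Pi_k-\Pi_k')\,\mu^k(dz). \tag{9}$$
For fixed $x$, the functions $\Pi_k$ and $\Pi_k'$ are product probability densities in $z$. So $\mathfrak h(\Pi_k,\Pi'_k)\le\min(2,kd_s)$. Cauchy–Schwarz gives
$$|g-g'|\le\frac CN\sum_k\hat\rho(k)\min(1,\sqrt{kd_s})\,V_k,\qquad V_k^2=\int\Gamma^2(\Pi_k+\Pi_k')\,\mu^k(dz).$$

We have $\Gamma^4\le e^{6T\|\beta\|_\infty^2}\mathcal E(4\beta;x)$. For frozen $y$, the product $\mathcal E(4\beta;x)\Pi_k$ has integral one in $(x,z)$. Jensen's inequality therefore gives
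$$\int V_k^4\,\mu(dx)\le4e^{6T\|\beta\|_\infty^2},$$
uniformly in $k$ and $y$. Also $\int N'N^{-3}\mu(dx)\le C$, because $g$ and $g'$ are bounded.

By Cauchy–Schwarz, followed by Minkowski's inequality in $L^4(\mu)$,
$$\int\sqrt{NN'}\,|g-g'|^2\mu(dx)\le C\Big(\int\frac{N'}{N^3}\,\mu(dx)\Big)^{1/2}\Big(\sum_k\hat\rho(k)\min(1,\sqrt{kd_s})\,\|V_k\|_4\Big)^2\le C\varphi(d_s)^2.$$
Now apply (4) with $y$ frozen.

For the last assertion, the terms with $k\ge n$ in (9) vanish, since there $\beta=0$ and $\Gamma=1$. ∎

**Proof of Theorem 3(a).** Existence is proved in Section 5. Let $\gamma$ belong to any solution. After modification on a null set, $|\gamma|\le\|\beta\|_\infty$. By Proposition 5, $\Psi\gamma=\gamma$.

Put $\gamma^{(0)}_t(x,y)=\beta(t,x,y)$ and $\gamma^{(j)}=\Psi^j\gamma^{(0)}$. By Lemma 7 and reverse Fatou, $u(t)=\limsup_jd_t(\gamma^{(j)},\gamma)$ satisfies
$$u(t)\le C\int_0^t\varphi(u(s))^2ds.$$
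Under (3), Osgood's lemma gives $u=0$. Thus $L$ is the limit of a sequence that does not depend on the chosen solution. Proposition 5 now gives uniqueness in law.

On the depth-$n$ tree, integrate out the vertices from the leaves upward. Given $D=k$, the root neighbourhood has density $\Gamma(x,z)\prod_iL^{(n-1)}(z_i,x)$. These probability densities converge in measure to $S_k$, and hence in $L^1$ by Scheffé's lemma. ∎

## 5. Existence

We return to (H1)–(H3). Together with Proposition 6, the next result proves Theorem 1.

**Proposition 8.** There is a function $\gamma$ satisfying (C1)–(C3).

*Proof.* **Approximate fixed points.** Let $\beta^n=\beta$ when $|\beta|\le n$ and there are at most $n$ neighbours, and let $\beta^n=0$ otherwise. Write $\Gamma^n$ and $\Psi_n$ for the corresponding objects. Lemma 7 gives
$$d_n(\Psi_n^{j+1}0,\Psi_n^j0)\le2C_n^j/j!.$$
Choose $j_n$ making this at most $1/n$. Let $L^n$ and $\Pi^n_k$ correspond to $\Psi_n^{j_n}0$. At every fixed time,
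$$L^n-\Psi_nL^n\longrightarrow0\quad\text{in }L^1(\mu^2). \tag{10}$$

**Compactness.** Consider a Galton–Watson tree with offspring law $\hat\rho$, cut at depth $j_n$, and attach a parent to its root. Make this parent and the vertices at depth $j_n$ driftless, and use $\beta^n$ elsewhere. Integrating from the leaves shows that the root and its parent have joint density $L^n$.

Now attach $k$ independent copies of the cut tree to a common vertex with path $x$. In this way each of
$$\Pi^n_k(x,z),\qquad\Gamma^n(x,z)\Pi^n_k(x,z),\qquad\Gamma^n(x,y,z)\Pi^n_k(x,z)$$
is a mixture of marginal densities of controlled systems. They satisfy (5), so each family is uniformly integrable in $n$.

By Dunford–Pettis and a diagonal argument, along a subsequence $\Pi_k^n\to\Pi_k^\infty$ weakly in $L^1$, for all $k$ and all integer times. Taking conditional expectations gives convergence at every time.

Fix a time $T$. Since $\beta$ is bounded on $[0,T]$ along each tuple of paths, $\Gamma^n\to\Gamma$ in measure. For both versions of $\Gamma$ above,
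$$\lim_{M\to\infty}\limsup_n\int\big|\Gamma^n-\Gamma1_{\{\Gamma\le M\}}\big|\,\Pi_k^n=0. \tag{11}$$
This follows from uniform integrability, since for every $\varepsilon>0$ the absolute value is at most
$$\Gamma^n1_{\{\Gamma>M\}}+\varepsilon+(\Gamma^n+M)1_{\{|\Gamma^n-\Gamma|>\varepsilon\}}.$$
In particular, $\Gamma^n\Pi^n_k\to\Gamma\Pi_k^\infty$ weakly in $L^1$, and the limits have integral one.

**Identification of the limit.** Define
$$L(x,y)=\sum_k\hat\rho(k)\int\Gamma(x,y,z)\Pi_k^\infty(x,z)\,\mu^k(dz).$$
Let $f$ be bounded and Borel. For *each fixed* $y$, the function $f(x)\Gamma1_{\{\Gamma\le M\}}$ is a bounded test function of $(x,z)$. Its integral against $\Pi_k^n$ therefore converges, pointwise and boundedly in $y$.

Apply (11) and sum over $k$. This is legitimate because the $k$th term has $L^1$ norm at most $\hat\rho(k)\|f\|_\infty$. With (10), we get
$$\int f(x)L^n(x,\cdot)\,\mu(dx)\longrightarrow\int f(x)L(x,\cdot)\,\mu(dx)\quad\text{strongly in }L^1(\mu).$$
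These functions are bounded by $\|f\|_\infty$, so their finite products also converge. Testing $\Pi^n_k$ against functions $f_0(x)\prod_if_i(z_i)$ gives
$$\Pi_k^\infty(x,z)=\prod_iL(z_i,x).$$
Thus (6) holds and each $S_k$ has integral one. The bound on $\mathbb EB_v(T)$ in Lemma 4(a) passes to the weak limit, uniformly in $k$. This gives (C2).

**Exponential form.** As a weak limit of the $L^n$, the process $L$ is a martingale with $L_0=1$. It is positive by the second inequality in (5). Martingale representation gives $L=\mathcal E(\gamma;x)\mathcal E(\tilde\gamma;y)$, with locally square-integrable integrands.

Under each $L^n\mu^2$, the process $y-y(0)$, stopped on leaving a ball, is a bounded martingale. This property passes to the weak limit. Girsanov's theorem then forces $\tilde\gamma=0$. ∎

## 6. Uniqueness of the infinite system

**Proposition 9.** Let $F$ be a forest with finitely many rooted components and at most $\kappa^{n+1}$ vertices at each depth $n$, where $\kappa\ge2$. For each $r$, let $F_r$ be a locally finite graph whose ball of radius $r$ about the roots agrees with that of $F$. Let $X$ and $X^r$ be tempered solutions of (1) on $F$ and $F_r$.

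Then, for every finite $A\subset F$ and every $T$, the law of $X^r_A[T]$ converges in total variation to that of $X_A[T]$.

*Proof.* **Step 1: a Hellinger hierarchy.** Fix $n<r$ such that $A$ lies at depths less than $n$. Couple the initial values to agree on the common ball, and condition on all of them.

For a set $U$ of vertices at depths at most $n$, let $p^U,q^U$ be the density processes of $X_U,X^r_U$ relative to $\bigotimes_{v\in U}\mu_{\xi_v}$. They are positive by Lemma 4(b). Put $H_U(t)=\mathfrak h(p_t^U,q_t^U)$.

Choose numbers $M_v>0$, which may depend on the initial values. Let $\varepsilon_v$ be the sum, over the two systems, of
$$\mathbb E\big[(B_v(T)-M_v)_+^4\,\big|\,\text{initial values}\big]^{1/2}.$$
Write $\beta_v=\beta(t,x_v,x_{N(v)})$, and let $\bar\beta_v$ be its projection onto the ball of radius $M_v$.

Suppose $U$ lies at depths less than $n$. For $v\in U$, put $U^v=U\cup N(v)$. By (P), the difference of the $v$th integrands of $p^U$ and $q^U$ is $\Delta_v+e_v-e_v'$, where:

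- $\Delta_v$ is the difference of the integrals of $\bar\beta_v$ against the conditional densities $p^{U^v}/p^U$ and $q^{U^v}/q^U$;
- $e_v,e_v'$ are the conditional expectations of $\beta_v-\bar\beta_v$ in the two systems.

Expanding the square in $\mathfrak h$ gives the equality in
$$\int\sqrt{p^Uq^U}\,|\Delta_v|^2\le4M_v^2\int\sqrt{p^Uq^U}\;\mathfrak h\Big(\frac{p^{U^v}}{p^U},\frac{q^{U^v}}{q^U}\Big)=4M_v^2\,(H_{U^v}-H_U).$$
By Cauchy–Schwarz and Jensen, $\int\sqrt{p^Uq^U}(|e_v|^2+|e_v'|^2)\le\varepsilon_v$. Hence (4) gives, for almost every time,
$$H_U'\le\sum_{v\in U}3M_v^2\,(H_{U^v}-H_U)+\sum_{|v|<n}\varepsilon_v.$$

The first sum is the generator of the Markov chain that jumps from $U$ to $U^v$ at rate $3M_v^2$. Start this chain from $A$, and let $\vartheta_n$ be the time at which it reaches depth $n$. Apply Dynkin's formula to $H_{U_s}(T-s)$, stopped at $\vartheta_n$. Since $H_U(0)=0$ and $H_U\le2$,
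$$H_A(T)\le2\,\mathbb P(\vartheta_n\le T\mid\text{initial values})+T\sum_{|v|<n}\varepsilon_v. \tag{12}$$
The chain can be built by giving each vertex $v$ an independent exponential waiting time of rate $3M_v^2$. Once reached, a vertex waits this long and then adds its neighbours.

**Step 2: initial values along paths.** Put
$$s=16\kappa^4,\qquad\delta=\frac1{4s^2},\qquad\lambda=1+2s\,\mathbb E|\xi_v|.$$
An *$n$-path* is a descending path $v_1,\dots,v_n$ in $F$ through depths $n,\dots,2n-1$. There are at most $\kappa^{2n}$ of them. We claim that almost surely, for all large $n$, each $n$-path has at least $n/2$ vertices with $R_\delta|\xi|(v_j)\le3\lambda$.

Fix an $n$-path. Partition its component into sets $T_i$ according to the nearest path vertex $v_i$, and put
$$\eta_i=\sum_{u\in T_i}R_\delta(v_i,u)|\xi_u|.$$
The $\eta_i$ are independent, with means at most $\mathbb E|\xi_v|$. A walk from $v_j$ to $T_i$ must pass through $v_i$. The strong Markov property therefore gives
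$$R_\delta|\xi|(v_j)\le\sum_i\delta^{|i-j|}\eta_i.$$
If this exceeds $3\lambda$, then $\eta_i>\lambda(2\delta)^{-|i-j|}$ for some $i$. For each $i$, let $n_i$ count the integers $j$ satisfying this last inequality. By Markov's inequality,
$$\mathbb Es^{n_i}\le1+\sum_{l\ge0}s^{2l+1}(2\delta)^l\,\frac{\mathbb E|\xi_v|}{\lambda}\le2.$$
Thus $\mathbb P(\sum_in_i>n/2)\le2^ns^{-n/2}=(2\kappa^2)^{-n}$. A union bound and Borel–Cantelli prove the claim.

**Step 3: conclusion.** For this $\delta$, let $a_v$ and $a_v^r$ be the quantities from Lemma 4(a) on $F$ and $F_r$. For an integer $N$, take
$$M_v=a_v+1+\sqrt{\Lambda(|v|+N)}.$$
By the sub-Gaussian bound, we can choose $\Lambda$, independently of $N,n,r$, so that $\varepsilon_v\le C(2\kappa)^{-|v|-N}$ whenever $a_v^r\le a_v+1$.

For $|v|<n$, the walks from $v$ on the two graphs agree for $r-n$ steps. So $\mathbb E|a_v^r-a_v|\le C\delta^{r-n}$. Averaging (12), and using $H_A\le2$ on the exceptional event, we obtain
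$$\limsup_{r\to\infty}\mathbb EH_A(T)\le2\,\mathbb P(\vartheta_n\le T)+C2^{-N}. \tag{13}$$

It remains to show that $\vartheta_n\to\infty$ almost surely. Fix $N$ and initial values satisfying the claim of Step 2. For large even $n$, every $n$-path contains $n/2$ vertices with rates at most $C_1n$. The probability that its total waiting time is at most $t_*$ is therefore bounded by
$$\frac{(C_1nt_*)^{n/2}}{(n/2)!}\le(2eC_1t_*)^{n/2}\le(2\kappa^2)^{-n},$$
for a sufficiently small fixed $t_*>0$.

By a union bound and Borel–Cantelli, crossing the depths from $2^j$ to $2^{j+1}$ takes time at least $t_*$ for all large $j$. So $\vartheta_n\to\infty$.

Let $n\to\infty$ and then $N\to\infty$ in (13). The total variation distance is at most $\mathbb E\sqrt{H_A(T)}$, so it tends to zero. ∎

**Proof of Theorem 2(a).** Take $F_r=F$ in Proposition 9 to obtain uniqueness. If $\mathbb ED^2<\infty$, the $n$th generation of $\mathrm{UGW}(\rho)$ has mean size $\mathbb ED\,(\mathbb EK)^{n-1}$. The tree thus has at most exponential growth almost surely, and Theorem 1 applies. ∎

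**Proof of Theorem 2(b).** Let $F$ consist of two independent $\mathrm{UGW}(\rho)$ trees carrying independent tempered solutions. Compare the joint law of the two root paths on $F$ with that on a finite graph having the same $r$-ball. Let $e_r(F)$ be the supremum of the total variation distance over all such finite graphs. Proposition 9 gives $e_r(F)\to0$ almost surely, so $\mathbb Ee_r(F)\to0$.

Choose two independent uniform vertices of $G_n$. By local convergence in probability, their joint $r$-ball can be coupled to agree with that of $F$ with probability tending to one. Their paths therefore converge in total variation to two independent copies of $Y_o[T]$.

This proves the first assertion. It also shows that the empirical average has the stated limiting mean and vanishing variance. ∎

## 7. Non-uniqueness

### 7.1 A common construction

Take $d=1$ and $\sigma=1$. Let $\lambda_0$ be the law of $\xi=3J+c$, where $c$ is uniform on $\{0,1,2\}$ and $J$ is an independent nonnegative integer.

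Fix a continuous 3-periodic function $\chi:\mathbb R\to[0,1]$ with $\chi(1)=1$ and $\chi(0)=\chi(2)=0$. Put $\chi_i=\chi(z_i(0)-x(0))$, and say that $x$ *hears* $z_i$ if $\chi_i=1$. Two paths with integer initial values never hear each other. This removes feedback along edges.

Given summable positive numbers $(\ell_n)_{n\ge n_0}$, put
$$t_n=\sum_{j\ge n}\ell_j,\qquad Z_n(x)=\frac{x(t_n)-x(t_{n+1})}{\sqrt{\ell_n}}.$$
Let $\psi(u)=6u(1-u)$, and define
$$b(t,x,z)=\ell_n^{-1/2}\,\psi\Big(\frac{t-t_{n+1}}{\ell_n}\Big)A_n(x,z),\qquad t\in[t_{n+1},t_n]. \tag{14}$$
Set $b=0$ at $t=0$ and for $t\ge t_{n_0}$.

In both examples, $A_n$ will be a function of the initial values and of the $Z_{n+1}(z_i)$, so $b$ is non-anticipative. It will also have these properties:

- $b$ is continuous, symmetric in $z$, and satisfies $|b|\le C(1+|x(0)|)$.
- For integer initial values, $A_n$ depends only on $\lfloor x(0)/3\rfloor$, the number of neighbours, and the increments of the neighbours that $x$ hears.

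Let $\nu$ be a law on paths starting at zero. Let $\bar\nu$ be the law obtained by adding an independent uniform element of $\{0,1,2\}$. Take independent $\xi\sim\lambda_0$, $K\sim\hat\rho$, paths $z_i\sim\bar\nu$, and a Brownian motion $W$. Define $\Theta\nu$ as the law of
$$W+\int_0^\cdot b\big(t,\xi,(\xi,z_1,\dots,z_K)\big)\,dt. \tag{15}$$
Here $\xi$ denotes a constant path, and its second occurrence represents an unheard parent. The path (15) is independent of $\xi\bmod3$. Its $n$th normalized increment is
$$Z_n=\mathcal N+A_n, \tag{16}$$
where $\mathcal N$ is standard Gaussian and independent of $A_n$.

**Lemma 10.** If $\Theta$ preserves two disjoint, nonempty, weakly closed convex sets, then (2) is not unique in law.

*Proof.* The map $\Theta$ is weakly continuous, by continuity of $b$ and dominated convergence. Its range is tight, by the bound on $b$. Intersect either invariant set with the closed convex hull of the range. The Schauder–Tychonoff theorem then gives a fixed point in each set.

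Let $\nu=\Theta\nu$. With an independent $y\sim\mu$, put
$$X=\xi+W+\int_0^\cdot b\big(t,\xi,(y,z_1,\dots,z_K)\big)\,dt.$$
Define $\gamma_t(X,y)$ as the conditional expectation of this drift given $(X[t],y[t])$. We may take $|\gamma_t(x,y)|\le C(1+|x(0)|)$. Given the initial values, all drifts in (2) are then bounded, and (C1) and (C2) follow.

By Cameron–Martin and (P),
$$L(x,y)=\sum_k\hat\rho(k)\int\Gamma(x,y,z)\,\bar\nu^k(dz). \tag{17}$$
For almost every $x$, the measure $L(\cdot,x)\mu$ is the conditional law of $X$ given $y=x$. A path with this law is heard by $x$ with probability $1/3$. On that event it does not hear $x$, so its increments have conditional law $\Theta\nu=\nu$.

The law $\bar\nu$ has the same two properties. Moreover, $\Gamma(x,y,z)$ depends on $z_i$ only through whether it is heard and, if so, its increments. We may therefore replace each factor $\bar\nu$ in (17) by $L(\cdot,x)\mu$. This is (C3), so Proposition 5 gives a solution of (2).

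The law of this solution determines $\gamma$ almost everywhere, hence $L$, and hence $\nu$. Distinct fixed points thus give distinct laws. ∎

### 7.2 Proof of Theorem 3(b)

Take $J=0$. For $r\in[-1,1]^k$, put
$$F_k(r)=\mathbb E\operatorname{sign}(s_1+\dots+s_k),$$
where the $s_i$ are independent signs with means $r_i$, and $\operatorname{sign}0=0$. This function is odd, symmetric, multiaffine and nondecreasing in each variable. We claim that
$$F_{k+1}(0,u,\dots,u)\ge c\min(1,u\sqrt k),\qquad0\le u\le1. \tag{18}$$

For $k\ge1$, the derivative of the left side is at least $\frac k2\mathbb P(|S|\le1)$. Here $S$ is a sum of one fair sign and $k-1$ signs with mean $u$. If $u\le1/(2\sqrt k)$, every configuration with $|S|\le1$ has likelihood ratio at least
$$(1-u^2)^k(1-u)^2\ge3/16$$
relative to fair signs. So the derivative is at least $c\sqrt k$ on this interval. Integration and monotonicity prove (18).

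Consequently, the odd function $\Phi(u)=\mathbb EF_{K+1}(0,u/3,\dots,u/3)$ satisfies $\Phi(u)\ge c\varphi(u^2)$ on $[0,1]$. Define
$$\varepsilon_n=\frac{\sqrt e\;2^{-n}}{\Phi(2^{-n-1})}.$$
Since $\varphi$ is nondecreasing and (3) fails,
$$\sum_n\varepsilon_n^2\le C\sum_n\frac{4^{-n}}{\varphi(4^{-n-1})^2}\le C'\int_0^1\frac{dh}{\varphi(h)^2}<\infty.$$
Choose $n_0$ so that $\varepsilon_n\le1$ for $n\ge n_0$. Choose summable $\ell_n$ with $\varepsilon_n^2/\ell_n\to0$, and set
$$A_n(x,z)=\arcsin\Big(\varepsilon_nF_k\big(\chi_1\sin Z_{n+1}(z_1),\dots,\chi_k\sin Z_{n+1}(z_k)\big)\Big).$$
On $[t_{n+1},t_n]$ we have $|b|\le C\varepsilon_n/\sqrt{\ell_n}$, which tends to zero. So $b$ is bounded and continuous, including at $t=0$.

Consider
$$\mathcal K_\pm=\Big\{\nu:\int\sin Z_n\,d\nu=\pm2^{-n}\ \text{ for all }n\ge n_0\Big\}.$$
These sets are disjoint, closed and convex. Each contains a point mass at a piecewise linear path with $Z_n=\pm\arcsin2^{-n}$. For $\nu\in\mathcal K_\pm$, equation (16), independence and multiaffinity give
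$$\int\sin Z_n\,d(\Theta\nu)=e^{-1/2}\,\mathbb E\sin A_n=e^{-1/2}\varepsilon_n\Phi(\pm2^{-n-1})=\pm2^{-n}.$$
Both sets are invariant, and Lemma 10 applies. ∎

### 7.3 Proof of Theorem 2(c)

Put $a=\tau-2\in(0,1)$. Then $\mathbb P(K\ge k)\asymp k^{-a}$, so
$$\mathbb E\big[1-(1-p/3)^K\big]\asymp p^a,\qquad0<p\le1. \tag{19}$$
Take $\mathbb P(J\ge j)=e^{-j}$. Set $u=a^{-3/4}$, $w=a^{-5/4}$, and
$$p_n=e^{-u^n},\qquad q_n=e^{-w^n},\qquad h_n=2w^{n/2},\qquad \ell_n=n^{-2},\qquad j_n=\lceil nh_n\rceil.$$
Note that $au<1<aw$, that $j_n=o(u^n)$, and that $q_n<p_n$.

Let $g:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
$$A_n(x,z)=2h_n\;g\big(x(0)-3j_n+2\big)\;\max_i\Big\{\chi_i\,g\big(Z_{n+1}(z_i)/h_{n+1}\big)\Big\},$$
with an empty maximum equal to zero. For $x(0)=3J+c$, the first factor involving $g$ equals $1_{\{J\ge j_n\}}$.

On $[t_{n+1},t_n]$ we have
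$$|b|\le Cnh_n1_{\{x(0)>3j_n-1\}}\le C|x(0)|.$$
When $x(0)$ ranges over a bounded set, only finitely many $A_n$ are nonzero. So $b$ is continuous.

Consider
$$\mathcal K_1=\{\nu:\nu(Z_n\ge2h_n)\ge p_n\ \ \forall n\ge n_0\},\qquad \mathcal K_0=\{\nu:\nu(Z_n>h_n)\le q_n\ \ \forall n\ge n_0\}.$$
These sets are disjoint and convex, and they are closed by the portmanteau theorem. The set $\mathcal K_0$ contains $\delta_0$. The set $\mathcal K_1$ contains a mixture of point masses once $\sum_{n\ge n_0}p_n\le1$.

Choose $n_0$ large. By (16) and (19), for $\nu\in\mathcal K_1$ and $n\ge n_0$,
$$(\Theta\nu)(Z_n\ge2h_n)\ge\tfrac12\,\mathbb P(A_n=2h_n)\ge c\,e^{-j_n-au^{n+1}}\ge p_n.$$
For $\nu\in\mathcal K_0$ and $n\ge n_0$,
$$(\Theta\nu)(Z_n>h_n)\le\mathbb P(\mathcal N>h_n)+\mathbb P(A_n\ne0)\le e^{-2w^n}+Ce^{-aw^{n+1}}\le q_n.$$
Both sets are invariant, and Lemma 10 completes the proof. ∎
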